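\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\wU}{\widetilde{U}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\wD}{\widetilde{\Delta}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\FF}{F}
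\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}

\title[Finiteness properties of covers are not combinatorial]
{Finiteness properties of free abelian covers of arrangement complements
are not combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S22, 20J05; Secondary 14F35, 20F65, 55N25}

\keywords{Hyperplane arrangement, free abelian cover, property $\FF_n$,
Bieri--Neumann--Strebel--Renz invariant, Dwyer--Fried set, translated subtorus}

\begin{document}

\begin{abstract}
An integer weight on each hyperplane of a complex arrangement defines a
homomorphism from the fundamental group of the complement to $\Z$. We show
that the finiteness properties of the kernel are not determined by the
intersection lattice and the weights.

For each $n\ge 3$ we construct two fiber-type arrangements over $\Q$, with
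the same lattice and the same weights, such that one kernel is of type
$\FF_n$ and the other is not of type $\FP_n$. Hence the
Bieri--Neumann--Strebel--Renz invariants $\Sigma^n$ of arrangement groups
are not combinatorial, and neither are the Dwyer--Fried sets $\Omega^n_2$.
For $n=3$ the groups are those of two arrangements of $20$ lines. The main
tool is a Lefschetz theorem for the generic fiber of a unit on a fiber
product of families of curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

The complement of a complex hyperplane arrangement has the homotopy type
of a finite complex, but its infinite covers usually do not. In
\cite{Su14}, Suciu developed the method of Dwyer and Fried \cite{DF} for
deciding which free abelian covers have finite Betti numbers, and applied
it to the finiteness properties of groups. For arrangements, that paper
leaves open whether the outcome can be read off the intersection lattice
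\cite[\S 11.3]{Su14}.

We show that it cannot, in any degree $n\ge 3$. More strongly, the lattice
does not determine whether an infinite cyclic cover has the homotopy type
of a complex with finite $n$-skeleton.

\subsection{Finiteness in free abelian covers}
\label{subsec:intro finite}

Let $\A$ be an arrangement of affine hyperplanes, with complement $U$ and
group $G=\pi_1(U)$. The meridians form a basis of $H_1(U,\Z)$. Thus an
epimorphism $\nu\colon G\surj\Z^r$ is given by a list of weights, one for
each hyperplane.

Two families of invariants describe the kernels of these maps. The
Dwyer--Fried set $\Omega^n_r(G)$ records those $\nu$ for which $\ker\nu$
has finite Betti numbers up to degree $n$. The
Bieri--Neumann--Strebel--Renz invariants $\Sigma^n(G)$ and $\Sigma^n(G,\Z)$
record those for which $\ker\nu$ is of type $\FF_n$, respectively $\FP_n$.
All of them are defined in terms of $H^1(U,\R)$, which has a basis indexed
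by $\A$. We call such an invariant \emph{combinatorial} if it is preserved
by every bijection between arrangements that induces an isomorphism between
the intersection lattices of their cones.

\subsection{Earlier work}
\label{subsec:intro earlier}

Rybnikov \cite{Ry} proved that the group $G$ is not determined by the
lattice. The same is true of the torsion in its lower central series
quotients \cite{AGV}, and of its profinite completion \cite{Su26}. These
results are obtained from nilpotent quotients of $G$, and do not address
finiteness properties.

For covers, part of the picture is known to be combinatorial. The
components through $1$ of the characteristic varieties $\VV^n(U)$ are
determined by the cohomology ring \cite{CO}. Hence so are the sets
$\Omega^n_1(U)$, and the resonance upper bound for the $\Sigma$-invariants
found by Papadima and Suciu \cite{PS}. The difficulty lies with the
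translated components, first observed in \cite{Su02}. Whether the
characteristic varieties are combinatorial is listed as open in
\cite{Su26}. A negative result for topological arrangements, which need
not be algebraic, appears in \cite{Sug}.

A difference between characteristic varieties would not by itself yield a
difference in finiteness properties. The latter are unchanged on passing to
subgroups of finite index, so they ignore isolated characters and
translation factors. To establish property $\FF_n$, one has to control all
local systems at once.

\subsection{The main results}
\label{subsec:intro main}

\begin{theorem}
\label{thm:main}
For each $n\ge 3$ there are fiber-type arrangements $\A^+$ and $\A^-$ of
$6n+1$ affine hyperplanes in $\C^{n+1}$, defined over $\Q$, and a bijection
between them inducing an isomorphism between the lattices of their cones,
with the following property. One and the same list of weights defines
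epimorphisms $\nu\colon G^{\pm}\surj\Z$ whose kernels $N^{\pm}$ satisfy:
\begin{enumerate}
\item $N^-$ is of type $\FF_n$.
\item $N^+$ is of type $\FF_{n-1}$, but not of type $\FP_n$. It has a
subgroup of index at most $2$ whose $n$-th Betti number is infinite.
\end{enumerate}
In particular, $\Sigma^n(G)$ and $\Sigma^n(G,\Z)$ are not combinatorial.
\end{theorem}

The arrangements are written down in \S\ref{subsec:arr}. They differ in the
sign of a single parameter. Their complements are aspherical, so the next
result concerns both the spaces and the groups.

\begin{theorem}
\label{thm:omega}
There is a rational $2$-plane that belongs to $\Omega^n_2(G^-)$, but not to
$\Omega^n_2(G^+)$. Thus the Dwyer--Fried sets of arrangements are not
combinatorial.
\end{theorem}

The groups $G^{\pm}$ are also the groups of two lattice-isomorphic
arrangements of $6n+2$ lines in $\CP^2$. We show in \S\ref{sect:further}
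that the gap between the finiteness lengths can be made arbitrarily large.
We also show that a single lattice can give rise to arbitrarily many
different sets $\Sigma^3$.

\subsection{The method}
\label{subsec:intro method}

The complement is a fiber product of $n$ families of punctured lines over a
curve, and $\nu$ is the class of a product $f$ of linear forms and their
inverses. The fiberwise critical values of $f$ are algebraic functions on
the base curve. For $\A^+$, one of these functions telescopes to a constant.
For $\A^-$, none does.

A constant critical value produces a translated subtorus in $\VV^n(U)$. In
the absence of one, we prove that the generic fiber of $f$ approximates a
classifying space for the kernel (Theorem \ref{thm:lefschetz}).

Obtaining finiteness properties from a generic fiber is an idea of Dimca,
Papadima and Suciu \cite{DPS}, and our comparison of vanishing cycles
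follows the classical Lefschetz method \cite{La}. The link between critical
sets and resonance is studied in \cite{CDFV}. Each factor of the fiber
product carries a quadratic map of the kind that underlies the translated
torus of the deleted $\operatorname{B}_3$ arrangement \cite{Su02,Di}. Signs
invisible to the lattice were used in \cite{GV} to distinguish real line
arrangements.

\subsection{Further directions}
\label{subsec:intro further}

The discussion in \cite[\S 11.3]{Su14} is chiefly concerned with degree
one, and we do not settle that case, nor degree two. When $n=2$, the sign
in our construction becomes visible in the lattice. We also do not know
whether the finiteness properties of $G$ itself are combinatorial.

\section{Finiteness properties and characteristic varieties}
\label{sect:prelim}

We collect here the standard facts that will be needed.

\subsection{Properties $\FF_m$ and $\FP_m$}
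\label{subsec:fm}

A group is of type $\FF_m$ if it has a classifying space with finite
$m$-skeleton. It is of type $\FP_m$ if the trivial module $\Z$ has a
projective resolution that is finitely generated up to degree $m$. A space
is \emph{$m$-acyclic} if it is non-empty and its reduced integral homology
vanishes in degrees at most $m$. We use the following facts \cite{Br,Ge}.
\begin{enumerate}
\item[(F1)] For $m\ge 2$, a group is of type $\FF_m$ if and only if it is
finitely presented and of type $\FP_m$.
\item[(F2)] Property $\FF_m$ is closed under extensions. If $K\lhd N$ has a
finite classifying space, then $N$ is of type $\FF_m$, or $\FP_m$, if and
only if $N/K$ is.
\item[(F3)] If a space homotopy equivalent to a finite complex has an
$(m-1)$-acyclic regular cover with deck group $N$, then $N$ is of type
$\FP_m$.
\end{enumerate}
Let $G$ have a finite classifying space, and let $\nu\colon G\surj\Z$. Then
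$\ker\nu$ is of type $\FF_m$ if and only if $\pm\nu\in\Sigma^m(G)$, and of
type $\FP_m$ if and only if $\pm\nu\in\Sigma^m(G,\Z)$; see \cite{BR}.

\subsection{Jump loci}
\label{subsec:cv}

Let $U$ be an aspherical arrangement complement with group $G$. Set
\[
\VV^m(U)=\{\rho\in\Hom(G,\C^{\times}) \mid
H_j(U,\C_\rho)\ne 0 \text{ for some } j\le m\}.
\]
This set is a finite union of translated subtori \cite{Ar,BW}. A rational
$r$-plane $P\subset H^1(U,\Q)$ belongs to $\Omega^m_r(G)$ if and only if
$\exp(P\otimes\C)\cap\VV^m(U)$ is finite \cite{DF}, \cite[\S 4]{Su14}.

A \emph{unit} on $U$ is a morphism $u\colon U\to\C^{\times}$; we write
$[u]\in H^1(U,\Z)$ for its class. For $\psi\in H^1(U,\Z)$ and
$t\in\C^{\times}$, we write $t^{\psi}$ for the character
$\gamma\mapsto t^{\psi(\gamma)}$.

\begin{lemma}
\label{lem:wang}
Let $\nu\colon G\surj\Z$ have kernel $N$, and let $\rho$ be a character of
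$G$. Suppose $H_j(N,\C_\rho)$ is finite-dimensional for all $j\le m$, as is
the case if $N$ is of type $\FP_m$. Then $\rho\,t^{\nu}\in\VV^m(U)$ for
only finitely many $t$.
\end{lemma}

\begin{proof}
Let $h_j$ be the action of a generator of $G/N$ on $H_j(N,\C_\rho)$. By the
Wang sequence, $H_j(U,\C_{\rho t^{\nu}})$ is an extension of
$\ker(th_{j-1}-1)$ by the cokernel of $th_j-1$. For $j\le m$, both vanish
for all but finitely many $t$.
\end{proof}

\section{A pair of fiber-type arrangements}
\label{sect:arr}

In this section we define the arrangements and the weights, and compute the
critical values that will tell them apart.

\subsection{The arrangements}
\label{subsec:arr}

Fix $n\ge 3$ and a sign $\varepsilon$. Choose non-zero complex numbers
$\alpha_1,\dots,\alpha_n$ and set
\[
\alpha_{n+1}=\varepsilon\alpha_1 .
\]
We require that the $2n$ numbers $\alpha_i^2$ and $\alpha_i\alpha_{i+1}$,
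for $1\le i\le n$, be distinct. Let $\Xi$ consist of these numbers and $0$.
In $\C^{n+1}$, with coordinates $x,y_1,\dots,y_n$, consider the
\emph{vertical} hyperplanes $x=\xi$, for $\xi\in\Xi$. For each $i$,
consider also the \emph{block} of four hyperplanes defined by
\[
\ell_{i1}=y_i-\alpha_i,\quad
\ell_{i2}=y_i-\frac{x}{\alpha_i},\quad
\ell_{i3}=y_i-\alpha_{i+1},\quad
\ell_{i4}=y_i-\frac{x}{\alpha_{i+1}}.
\]
These $6n+1$ hyperplanes form an arrangement with complement $U$ and group
$G$. When $\alpha_1,\dots,\alpha_n$ are the first $n$ primes, we denote it
by $\A^{\varepsilon}$.

\begin{lemma}
\label{lem:lattice}
The labeled intersection lattice of the cone does not depend on
$\varepsilon$ or on the $\alpha_i$.
\end{lemma}

\begin{proof}
Homogenize with a variable $w$. Up to non-zero scalars, the differences
within the $i$-th block are
\begin{equation}
\label{eq:table}
\begin{aligned}
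\ell_{i1}-\ell_{i2}&\sim x-\alpha_i^2w, &
\ell_{i3}-\ell_{i4}&\sim x-\alpha_{i+1}^2w, &
\ell_{i1}-\ell_{i3}&\sim w,\\
\ell_{i1}-\ell_{i4}&\sim x-\alpha_i\alpha_{i+1}w, &
\ell_{i2}-\ell_{i3}&\sim x-\alpha_i\alpha_{i+1}w, &
\ell_{i2}-\ell_{i4}&\sim x.
\end{aligned}
\end{equation}
Given a set $E$ of defining forms, let $E'$ consist of the members of $E$
that involve only $x$ and $w$, together with the differences of members of
$E$ from a common block. The rank of $E$ is the number of blocks it meets,
plus the rank of $E'$. The latter is the number of pairwise
non-proportional forms in $E'$, or $2$ if that number is larger. Since
$\alpha_{n+1}^2=\alpha_1^2$, this count can be made from \eqref{eq:table}
and the labels alone.
\end{proof}

Set $B=\C\setminus\Xi$, and let
$\CC_i=\{(x,y_i)\in B\times\C\mid\ell_{i1}\ell_{i2}\ell_{i3}\ell_{i4}\ne0\}$.
By \eqref{eq:table}, $\CC_i\to B$ is a fiber bundle whose fiber $F_i$ is a
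line minus four points, and
\[
U=\CC_1\times_B\cdots\times_B\CC_n .
\]
Thus the arrangement is fiber-type and $U$ is aspherical. Writing
$\Phi=F_1\times\dots\times F_n$, we have an exact sequence
\begin{equation}
\label{eq:ext}
1\to\pi_1(\Phi)\to G\to\pi_1(B)\to 1 .
\end{equation}

\subsection{The weights}
\label{subsec:weights}

Define units on $U$ by
\begin{equation}
\label{eq:f}
g_i=\frac{\ell_{i1}\ell_{i2}}{\ell_{i3}\ell_{i4}},\qquad
v=\Big(\frac{x-\alpha_1^2}{x-\alpha_2^2}\Big)^{2},\qquad
f=v\,g_1^{-1}g_2\cdots g_n .
\end{equation}
Let $\nu=[f]\colon G\surj\Z$ and $N=\ker\nu$. The weight of a hyperplane is
its exponent in $f$, which does not depend on $\varepsilon$.

\begin{example}
\label{ex:three}
For $n=3$, the vertical hyperplanes of $\A^{\pm}$ are
$x=0,4,9,25,6,15$ and $x=\pm10$. The other twelve are the factors involving
some $y_i$ in the function below, which equals $f$ up to a constant:
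\[
\frac{(x-4)^2}{(x-9)^2}\cdot
\frac{(y_1-3)(3y_1-x)}{(y_1-2)(2y_1-x)}\cdot
\frac{(y_2-3)(3y_2-x)}{(y_2-5)(5y_2-x)}\cdot
\frac{(y_3-5)(5y_3-x)}{(y_3\mp2)(2y_3\mp x)} .
\]
\end{example}

\subsection{Critical values}
\label{subsec:crit}

Write $x=z^2$, and set
\begin{equation}
\label{eq:c}
c_i(z)=\frac{\alpha_{i+1}}{\alpha_i}
\Big(\frac{z-\alpha_i}{z-\alpha_{i+1}}\Big)^2 .
\end{equation}

\begin{lemma}
\label{lem:crit}
For $x\in B$, the function $y_i\mapsto g_i(x,y_i)$ is a map of degree $2$
from $\CP^1$ to itself. Its critical points are $y_i=\pm z$, and
$g_i(x,\infty)=1$. The three values $c_i(z)$, $c_i(-z)$, $1$ are distinct
elements of $\C^{\times}$. Moreover,
\begin{equation}
\label{eq:square}
g_i-c_i(z)=\frac{\alpha_i-\alpha_{i+1}}{\alpha_i}\cdot
\frac{x-\alpha_i\alpha_{i+1}}{\ell_{i3}\ell_{i4}}\cdot
\Big(\frac{y_i-z}{z-\alpha_{i+1}}\Big)^2 ,
\end{equation}
and the same holds with $-z$ in place of $z$.
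\end{lemma}

\begin{proof}
The numerator and the denominator of $g_i$ are coprime monic quadratics in
$y_i$, both with constant term $z^2$. At $y_i=z$ their ratio is $c_i(z)$.
Hence
\[
\ell_{i1}\ell_{i2}-c_i(z)\,\ell_{i3}\ell_{i4}=(1-c_i(z))(y_i-z)^2 .
\]
Expanding \eqref{eq:c} gives
$1-c_i(z)=(\alpha_i-\alpha_{i+1})(x-\alpha_i\alpha_{i+1})/
\big(\alpha_i(z-\alpha_{i+1})^2\big)$. This proves \eqref{eq:square}, and
shows that $c_i(\pm z)\ne1$. Finally, the two critical points of a map of
degree $2$ have distinct images.
\end{proof}

For later use, we note two consequences of \eqref{eq:c}:
\begin{equation}
\label{eq:telescope}
\frac{v}{c_1(-z)}=\frac{\alpha_1^2}{\alpha_2^2}\,c_1(z),
\qquad
\prod_{i=1}^n c_i(z)=
\varepsilon\Big(\frac{z-\alpha_1}{z-\varepsilon\alpha_1}\Big)^2 .
\end{equation}

\section{A Lefschetz theorem for products of units}
\label{sect:lefschetz}

This section is independent of the preceding one. We give a criterion for
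the generic fiber of a unit to be highly acyclic in the universal cover.

\subsection{Tame families}
\label{subsec:tame}

Let $B$ be a smooth, connected affine curve.

\begin{definition}
\label{def:tame}
A \emph{tame family} over $B$ consists of a smooth morphism
$\pi\colon\CC\to B$, which is a fiber bundle with a connected affine curve
as fiber, and a unit $g$ on $\CC$. We require that $(\pi,g)$ extend to a
finite morphism $\overline{\CC}\to B\times\C^{\times}$, where
$\overline{\CC}\supseteq\CC$ is a surface smooth over $B$, and that there be
a closed curve $S\subset B\times\C^{\times}$, finite and \'etale over $B$,
such that:
\begin{enumerate}
\item the finite morphism is unramified away from $S$;
\item $\overline{\CC}\setminus\CC$ is a union of connected components of
the preimage of $S$.
\end{enumerate}
We call the points of $S$ over $b\in B$ the \emph{special values} at $b$.
\end{definition}

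Tameness is preserved if $g$ is inverted, or multiplied by a unit on $B$.
A fiber of a tame family defines a constant tame family over any curve.

Let $(\CC_i,g_i)$, for $1\le i\le k$, be tame families over $B$, with
curves of special values $S_i$, and let $v$ be a unit on $B$. Set
\[
U=\CC_1\times_B\cdots\times_B\CC_k,\qquad f=v\,g_1\cdots g_k,\qquad
W=B\times\C^{\times}.
\]
Let $p=(\pi,f)\colon U\to W$. The \emph{discriminant} is the reduced curve
\[
\Delta=\{(b,\,v(b)\sigma_1\cdots\sigma_k)\mid (b,\sigma_i)\in S_i
\text{ for all } i\}\subset W .
\]
It is finite over $B$, and each of its local branches is a graph over $B$.

\subsection{Local triviality}
\label{subsec:triv}

\begin{lemma}
\label{lem:triv}
Assume $k\ge1$.
\begin{enumerate}
\item \label{t1}
The map $p$ is a fiber bundle over $W\setminus\Delta$.
\item \label{t2}
Let $q=(b_0,\sigma(b_0))$ be a smooth point of $\Delta$, near which
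$\Delta=\{t=\sigma(b)\}$. Let $O=D'\times D$ be a small bidisk around $q$
in the coordinates $b$ and $\log(t/\sigma(b))$. Then $p^{-1}(O)$ is
homeomorphic over $O$ to $D'\times p^{-1}(\{b_0\}\times D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $Z=B\times(\C^{\times})^k$, and let $\DD_i\subset Z$ be the smooth
divisor $\{(b,t_i)\in S_i\}$. The fiber product $\overline{U}$ of the
$\overline{\CC}_i$ is smooth. It is finite over $Z$, and unramified away
from $\DD=\bigcup\DD_i$. The map $p$ is the composite of $U\to Z$ with
$m\colon Z\to W$, where $m(b,t_1,\dots,t_k)=(b,v(b)t_1\cdots t_k)$.

A local flow on $Z$ that preserves each $\DD_i$ lifts to $\overline{U}$.
Away from $\DD$ this is covering space theory. The lift extends continuously
over $\DD$, because the points above a given point of $Z$ correspond to the
components of the preimage of $O'\setminus\DD$, for $O'$ a small
neighborhood of that point. The lifted flow preserves each connected
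component of the preimage of $\DD_i$, so it preserves $U$.

In case \eqref{t1}, let $\zeta$ be a real coordinate vector field on a small
ball in $W\setminus\Delta$. In case \eqref{t2}, let $\zeta$ be a real
coordinate field on $O$ in the direction of $D'$. It suffices to lift
$\zeta$ through $m$ to a field tangent to all the $\DD_i$, whose flow exists
as long as that of $\zeta$ does. Composing such flows gives the
trivializations.

Near a point of $Z$, let $I$ be the set of indices $i$ for which the point
lies on $\DD_i$. For $i\in I$, write $\DD_i=\{t_i=\sigma_i(b)\}$ and set
$s_i=\log(t_i/\sigma_i(b))$. For $i\notin I$, set $s_i=\log t_i$. If some
index $j$ is not in $I$, lift $\zeta$ so that $s_i$ stays constant for all
$i\ne j$. If $I$ contains every index, then the point maps to $\Delta$, so
we are in case \eqref{t2}. Since $\Delta$ is smooth there,
$v\sigma_1\cdots\sigma_k=\sigma$ identically. Thus
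$\log(t/\sigma(b))=\sum s_i$, and we may lift $\zeta$ keeping all the $s_i$
constant.

Patch these local lifts by a partition of unity. The derivatives of the
functions $\log t_i$ along the resulting field are bounded over compact
subsets of the domain of $\zeta$. Hence no trajectory escapes to infinity
in a fiber of $m$ in finite time.
\end{proof}

\subsection{Acyclicity of the generic fiber}
\label{subsec:acyclic}

Let $\wU$ be the universal cover of $U$, and let $\varphi\colon\wU\to\C$ be
a branch of $\log f$.

\begin{theorem}
\label{thm:lefschetz}
Suppose the second projection $W\to\C^{\times}$ is non-constant on every
irreducible component of $\Delta$. Then, for all but finitely many
$t\in\C^{\times}$ and every $\tau$ with $e^{\tau}=t$, the space
$\varphi^{-1}(\tau)$ is $(k-1)$-acyclic.
\end{theorem}

\begin{proof}
Let $\wW=\wB\times\C$ be the universal cover of $W$. Let $\wD$ be the
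preimage of $\Delta$, and let $\tilde p\colon\wU\to\wW$ be the lift of $p$
whose second component is $\varphi$.

Choose $b_0\in B$ outside a finite set, and then $t$ outside a finite set.
We may assume that $(b_0,t)\notin\Delta$, and that the two projections of
$\Delta$ are finite unramified coverings over neighborhoods of $b_0$ and
$t$, respectively. Choose a lift $w_0=(\tilde b_0,\tau)$, and consider the
slices
\[
V=\{\tilde b_0\}\times\C,\qquad H=\wB\times\{\tau\}.
\]
Each is an open topological disk, which meets $\wD$ transversally in a
closed discrete set of smooth points. We have
$\tilde p^{-1}(H)=\varphi^{-1}(\tau)$.

\smallskip
\emph{Step 1: every connected component of $\wD_{\reg}$ meets both $H$ and
$V$.} By hypothesis, $\Delta\to\C^{\times}$ is a finite unramified covering
outside a finite set $E$, with $t\notin E$. The given component contains a
point $(\tilde b,\tau')$ with $e^{\tau'}\notin E$. Join $\tau'$ to $\tau$
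by a path avoiding $\log E$. Lift this path to $\Delta$, and then to $\wW$.
The lift stays in $\wD_{\reg}$ and ends on $H$. The argument for $V$ is the
same.

If $k=0$, then the graph of $\varphi$ is a component of $\wD$, so Step 1
proves the theorem. From now on we assume $k\ge1$, and argue by induction
on $k$.

\smallskip
\emph{Step 2: the map
$\pi_1(H\setminus\wD,w_0)\to\pi_1(\wW\setminus\wD,w_0)$ is onto.} By
hypothesis, every fiber of the smooth morphism
$W\setminus\Delta\to\C^{\times}$ is non-empty and connected. For such a
morphism, and for generic $t$, the sequence
\[
\pi_1\big((B\times\{t\})\setminus\Delta\big)\to\pi_1(W\setminus\Delta)
\to\pi_1(\C^{\times})\to1
\]
is exact \cite[Lemma 1.5(C)]{No}. The group $\pi_1(\wW\setminus\wD)$ is the
kernel of the map $\pi_1(W\setminus\Delta)\to\pi_1(B)\times\pi_1(\C^{\times})$.
So each of its elements is represented by a loop in
$(B\times\{t\})\setminus\Delta$ that is null-homotopic in $B$. Such a loop
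lifts to a loop in $H\setminus\wD$.

\smallskip
\emph{Step 3: local contributions.} Set $Y=\tilde p^{-1}(w_0)$. The
trivializations of Lemma \ref{lem:triv} lift to $\tilde p$. For
$q\in\wD_{\reg}$, take a small bidisk $O$ around $q$ and a point
$w\in O\setminus\wD$, and define
\[
\Lambda_j(q)=H_j\big(\tilde p^{-1}(O),\tilde p^{-1}(w)\big),\qquad
K(q)=\ker\big(\wH_{k-1}(\tilde p^{-1}(w))\to\wH_{k-1}(\tilde p^{-1}(O))\big).
\]
By Lemma \ref{lem:triv}\eqref{t2}, these groups are unchanged if $O$ is
replaced by any small disk through $q$ transverse to $\wD$. They are also
unchanged as $q$ moves along $\wD_{\reg}$, with $w$ moving alongside.
Transporting $K(q)$ along a path in $\wW\setminus\wD$ from $w$ to $w_0$
gives a subgroup of $\wH_{k-1}(Y)$, which we call a \emph{vanishing
subgroup}.

Let $L$ be $V$ or $H$. Join $w_0$ by disjoint arcs in $L$ to small disks
around the points of $L\cap\wD$. Retracting onto the arcs and disks and
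applying excision, as in \cite[\S5]{La}, we obtain
\begin{equation}
\label{eq:sum}
H_j\big(\tilde p^{-1}(L),Y\big)\cong\bigoplus_{q\in L\cap\wD}\Lambda_j(q).
\end{equation}
Here one first works over a closed disk in $L$, and then passes to the
direct limit. It follows that the kernel $K_L$ of
$\wH_{k-1}(Y)\to\wH_{k-1}(\tilde p^{-1}(L))$ is generated by vanishing
subgroups whose points and paths lie in $L$. Clearly $K_L$ contains all
vanishing subgroups of this kind.

\smallskip
\emph{Step 4: comparison of the slices.} Let $F_i$ be the fiber of $\CC_i$
over $b_0$. The space $\tilde p^{-1}(V)$ is the universal cover of
$F_1\times\dots\times F_k$, so it is contractible. View this product as a
fiber product of $k-1$ constant tame families over the curve $F_k$, with
unit $v(b_0)g_k$ on the base. Its discriminant is a union of graphs of
constant multiples of $g_k$, which is a non-constant function. By the
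induction hypothesis, $Y$ is $(k-2)$-acyclic for generic $t$.

Therefore $H_j(\tilde p^{-1}(V),Y)=0$ for $j\le k-1$, and
$K_V=\wH_{k-1}(Y)$. By \eqref{eq:sum} and Step 1, $\Lambda_j(q)=0$ for all
$q\in\wD_{\reg}$ and $j\le k-1$. Applying \eqref{eq:sum} to $H$, we find
that
\[
\wH_j(Y)\to\wH_j(\tilde p^{-1}(H))\quad\text{is onto for } j\le k-1 .
\]
It remains to show that $K_H$ is all of $\wH_{k-1}(Y)$. Take any vanishing
subgroup. By Step 1, we may slide its point along $\wD_{\reg}$ into $H$. By
Step 2, its path is then homotopic, relative to its ends, to a path in
$H\setminus\wD$. So the subgroup lies in $K_H$. Hence
$K_H\supseteq K_V=\wH_{k-1}(Y)$.
\end{proof}

\begin{corollary}
\label{cor:fp}
Under the hypothesis of Theorem \ref{thm:lefschetz}, if
$[f]\colon\pi_1(U)\to\Z$ is onto, then its kernel is of type $\FP_k$.
\end{corollary}

\begin{proof}
The kernel acts freely on $\varphi^{-1}(\tau)$, with quotient the algebraic
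variety $f^{-1}(t)$. This variety has the homotopy type of a finite complex,
so (F3) applies.
\end{proof}

\section{Finiteness properties of the kernels}
\label{sect:kernels}

We return to the notation of \S\ref{sect:arr}, and prove Theorem
\ref{thm:main}. All the arguments of this section remain valid if finitely
many points are added to $\Xi$, with weight $0$ on the new hyperplanes.

\subsection{Properties shared by both signs}
\label{subsec:both}

\begin{prop}
\label{prop:both}
The group $N$ is of type $\FF_{n-1}$, and is not of type $\FP_{n+1}$.
\end{prop}

\begin{proof}
The group $\pi_1(\Phi)$ is a product of $n$ free groups of rank $4$, and
$\nu$ sends each of their meridian generators to $\pm1$. Thus
$N\cap\pi_1(\Phi)$ is the Bestvina--Brady group of the join of $n$ sets of
four points. This join is $(n-2)$-connected, so the group is of type
$\FF_{n-1}$ \cite{BB}. By \eqref{eq:ext}, $N$ is an extension of $\pi_1(B)$
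by this group. The first claim now follows from (F2).

The space $U$ has the homotopy type of a finite complex of dimension $n+1$,
and its Euler characteristic $(-3)^n(1-|\Xi|)$ is non-zero. So every
character lies in $\VV^{n+1}(U)$, and Lemma \ref{lem:wang} gives the second
claim.
\end{proof}

\subsection{The negative sign}
\label{subsec:minus}

\begin{prop}
\label{prop:minus}
If $\varepsilon=-1$, then $N$ is of type $\FF_n$.
\end{prop}

\begin{proof}
Let $\overline{\CC}_i$ be $\CC_i$ together with the section $y_i=\infty$.
By Lemma \ref{lem:crit}, $(\CC_i,g_i)$ is a tame family, with special values
$1$ and $c_i(\pm z)$. Hence $(\CC_1,g_1^{-1})$ is tame as well. By
\eqref{eq:telescope}, every branch of the discriminant of $f$ is, up to a
constant factor, the graph of a function
\[
h(z)=\prod_{i\in I}e_i(z)\cdot\prod_{i\notin I}
\Big(\frac{z-\eta_i\alpha_i}{z-\eta_i\alpha_{i+1}}\Big)^2 .
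\]
Here $I\subseteq\{1,\dots,n\}$, the $\eta_i$ are signs, $e_1=v$, and $e_i=1$
for $i\ge2$. We claim that $h$ is never constant. Read the indices of the
factors modulo $n$, and note that only the factors $i-1$ and $i$ can have
zeros or poles at $\pm\alpha_i$.

If $I$ is the whole set, then $h=v$, which is not constant.

If $I$ is non-empty and proper, choose $i\notin I$ with $i-1\in I$. The
factor $e_{i-1}$ is even in $z$, so it has the same order at $\alpha_i$ and
at $-\alpha_i$. The $i$-th factor vanishes at exactly one of these two
points, and has no pole at either. So $h$ has different orders at the two
points.

Finally, suppose $I$ is empty and $h$ is constant. Then the zero of each
factor must cancel the pole of the preceding one. This gives
$\eta_1=\dots=\eta_n$ and $\eta_1\alpha_1=\eta_n\alpha_{n+1}$, which
contradicts $\varepsilon=-1$.

By Corollary \ref{cor:fp}, $N$ is of type $\FP_n$. Since $n\ge3$, it is
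finitely presented by Proposition \ref{prop:both}. Now apply (F1).
\end{proof}

\subsection{The positive sign}
\label{subsec:plus}

\begin{prop}
\label{prop:plus}
If $\varepsilon=+1$, there is a class $\psi\in H^1(U,\Z)$ such that
$(-1)^{\psi}t^{\nu}\in\VV^n(U)$ for all $t\in\C^{\times}$.
\end{prop}

\begin{proof}
Let $U'\to U$ be the unramified double cover defined by $z^2=x$. Define
units on $U'$ by
\[
u_1=\frac{c_1(-z)}{g_1},\qquad u_i=\frac{g_i}{c_i(z)}\quad(2\le i\le n).
\]
Since $\varepsilon=1$, the identities \eqref{eq:telescope} show that
$u_1\cdots u_n$ is a constant multiple of $f$. By \eqref{eq:square}, the
function $1-u_i$ is the product of the square of a regular function on $U'$
with a unit $r_i$ defined on $U$. Explicitly,
\[
r_1=\frac{x-\alpha_1\alpha_2}{\ell_{11}\ell_{12}},\qquad
r_i=\frac{x-\alpha_i\alpha_{i+1}}{\ell_{i3}\ell_{i4}}\quad(2\le i\le n).
\]

Let $\Gamma=\langle a,b\mid b^2\rangle$ be the quotient of
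$\pi_1(\C\setminus\{0,1\})$ in which $a$ and $b$ are the loops around $0$
and $1$. The function $1-u_i$ vanishes to order $2$ along its zero divisor.
Hence $u_i$ induces a homomorphism $\theta_i\colon\pi_1(U')\to\Gamma$.

For $t\in\C^{\times}$, let $\C_t$ be the $\Gamma$-module on which $a$ acts
by $t$ and $b$ by $-1$. A $1$-cocycle may take arbitrary values on $a$ and
$b$, while the coboundaries form a line. So $H^1(\Gamma,\C_t)=\C$. Let
$\omega_i\in H^1(U',\theta_i^*\C_t)$ be the pullback of a generator.

Consider a fiber $\Phi=F_1\times\dots\times F_n$ of $U'$ over a fixed value
of $z$. On $\pi_1(\Phi)$, the map $\theta_i$ factors through $\pi_1(F_i)$.
Its image has finite index in $\Gamma$, because $u_i$ is a non-constant
morphism on $F_i$. In characteristic zero, restriction to a subgroup of
finite index is injective on cohomology, and inflation is always injective
on $H^1$. Thus $\omega_i|_{\Phi}$ is pulled back from a non-zero class on
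$F_i$. By the K\"unneth formula, $\omega_1\cup\dots\cup\omega_n$ is non-zero
on $\Phi$, and therefore on $U'$.

The local system $\theta_i^*\C_t$ has monodromy $t^{[u_i]}(-1)^{[r_i]}$.
So the tensor product of these local systems is the pullback to $U'$ of
$(-1)^{[r]}t^{\nu}$, where $r=r_1\cdots r_n$. Pushing forward to $U$, we get
\[
H^n\big(U,\C_{(-1)^{[r]}t^{\nu}}\big)\oplus
H^n\big(U,\C_{(-1)^{[xr]}t^{\nu}}\big)\ne0\qquad\text{for all } t.
\]
One of the two summands is non-zero for infinitely many $t$. Let $\psi$ be
the corresponding class, $[r]$ or $[xr]$. Passing from cohomology to
homology replaces $t$ by $t^{-1}$. The claim follows, since $\VV^n(U)$ is
Zariski closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lattices agree by Lemma \ref{lem:lattice}, and the weights agree by
\eqref{eq:f}. Part (1) is Proposition \ref{prop:minus}.

For part (2), $N^+$ is of type $\FF_{n-1}$ by Proposition \ref{prop:both}.
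Let $\rho=(-1)^{\psi}$, with $\psi$ as in Proposition \ref{prop:plus}. The
groups $H_j(N^+,\C_\rho)$ are finite-dimensional for $j<n$. By Lemma
\ref{lem:wang}, $H_n(N^+,\C_\rho)$ must then be infinite-dimensional, so
$N^+$ is not of type $\FP_n$. This vector space is a direct summand of
$H_n(N^+\cap\ker\rho,\C)$, which gives the assertion on Betti numbers. The
statement about $\Sigma$-invariants follows from \S\ref{subsec:fm}.
\end{proof}

\section{The Dwyer--Fried sets}
\label{sect:df}

We now look for a $2$-dimensional torus that contains the translated
subtorus of Proposition \ref{prop:plus}, but meets $\VV^n(U^-)$ in a finite
set.

\subsection{A codimension estimate}
\label{subsec:codim}

\begin{lemma}
\label{lem:codim}
Every irreducible component of $\VV^n(U)$ has codimension at least $4$ in
$\Hom(G,\C^{\times})$.
\end{lemma}

\begin{proof}
The characters that are trivial on a given $\pi_1(F_i)$ form a subtorus of
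codimension $4$. Suppose a component lies in none of these subtori. Then it
has the form $\rho T$, with $T$ a subtorus and $\rho$ non-trivial on every
$\pi_1(F_i)$. The homology $H_*(\Phi,\C_\rho)$ is concentrated in degree
$n$. For a character $\lambda$ of $\pi_1(B)$, the extension \eqref{eq:ext}
therefore gives $H_j(U,\C_{\rho\lambda})=0$ for $j<n$, and
\[
H_n(U,\C_{\rho\lambda})=H_0\big(B,\,H_n(\Phi,\C_\rho)\otimes\C_\lambda\big).
\]
A finite-dimensional representation has only finitely many one-dimensional
quotients, up to isomorphism. So this group is non-zero for only finitely
many $\lambda$. Hence $T$ meets the character torus of $\pi_1(B)$ in a
finite set, and its codimension is at least $2n+1$.
\end{proof}

\subsection{Choosing the plane}
\label{subsec:plane}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
Identify $H^1(U^+,\Z)$ and $H^1(U^-,\Z)$ by means of the meridians. Write
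$\VV^n(U^-)$ as a finite union of cosets $\rho_j\exp(L_j\otimes\C)$, where
the $L_j$ are rational subspaces. By Proposition \ref{prop:minus} and Lemma
\ref{lem:wang}, $\nu$ lies in none of the $L_j$. By Lemma \ref{lem:codim},
each $L_j+\Q\nu$ is a proper subspace.

The coset $\psi+2H^1(U^+,\Z)$ is Zariski dense, so it contains a class
$\psi'$ lying in none of these subspaces. Let $P=\Q\nu+\Q\psi'$. Then
$P\cap L_j=0$ for all $j$. Hence $\exp(P\otimes\C)$ meets $\VV^n(U^-)$ in a
finite set, and $P\in\Omega^n_2(G^-)$.

On the other hand, $\exp(P\otimes\C)$ contains
$(-1)^{\psi'}t^{\nu}=(-1)^{\psi}t^{\nu}$ for all $t$. By Proposition
\ref{prop:plus}, $P\notin\Omega^n_2(G^+)$.
\end{proof}

\begin{remark}
\label{rem:rank one}
Rank $2$ is the least possible in Theorem \ref{thm:omega}, since the sets
$\Omega^n_1(U)$ are combinatorial by \cite[\S 6.2]{Su14} and \cite{CO}. In
particular, the Betti numbers of $N^+$ are finite up to degree $n$, just
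like those of $N^-$. The two kernels are told apart by the Betti numbers of
their subgroups of index $2$.
\end{remark}

\section{Extensions of the main theorem}
\label{sect:further}

In this last section we pass to line arrangements, and measure how far the
finiteness properties can vary over a fixed lattice.

\subsection{Line arrangements}
\label{subsec:lines}

\begin{corollary}
\label{cor:lines}
For each $n\ge3$ there are two lattice-isomorphic arrangements of $6n+2$
lines in $\CP^2$, defined over $\Q$, whose groups have different invariants
$\Sigma^n$ and $\Omega^n_2$.
\end{corollary}

\begin{proof}
Add the hyperplane at infinity to $\A^{\pm}$, and intersect with a generic
rational plane. The lattices of the sections are truncations of isomorphic
lattices. By Zariski's theorem \cite{HL}, the inclusions of the sections
induce isomorphisms on fundamental groups, and these respect the meridians.
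\end{proof}

\subsection{Large gaps}
\label{subsec:gaps}

\begin{corollary}
\label{cor:gap}
For each $k\ge1$ there are two lattice-isomorphic fiber-type arrangements
over $\Q$, and a list of weights, such that one kernel is of type
$\FF_{4k-1}$ and the other is not of type $\FP_{3k}$.
\end{corollary}

\begin{proof}
Take $n=3$, the product arrangements $(\A^{\pm})^{\times k}$, and the sum of
the $k$ copies of $\nu$. Meinert's inequality (see \cite{BG}) states that if
non-zero characters $\nu_i$ lie in $\Sigma^{m_i}(G_i)$ for $1\le i\le k$,
then their sum lies in $\Sigma^m(\prod G_i)$ for $m=\sum(m_i+1)-1$. Applied
to $\pm\nu\in\Sigma^3(G^-)$, this gives the first claim. The second follows
from Proposition \ref{prop:plus}, the K\"unneth formula, and Lemma
\ref{lem:wang}.
\end{proof}

\subsection{Many realizations}
\label{subsec:many}

\begin{corollary}
\label{cor:many}
For each $m\ge3$ there is a labeled lattice with $2^{\binom{m-1}{2}}$
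fiber-type realizations over $\Q$ whose groups have pairwise distinct
invariants $\Sigma^3$.
\end{corollary}

\begin{proof}
Choose distinct primes $p_1,\dots,p_m$, and signs $\varepsilon_{ij}$ for
$i<j$. For each pair $i<j$, introduce a coordinate $y_{ij}$ and a block with
parameters $(p_i,\varepsilon_{ij}p_j)$ in place of
$(\alpha_i,\alpha_{i+1})$. Add the vertical hyperplanes $x=0$, $x=p_i^2$ and
$x=\varepsilon_{ij}p_ip_j$. The proof of Lemma \ref{lem:lattice} shows that
the lattice does not depend on the signs.

Changing the sign of a coordinate $y_{ij}$ negates both parameters of its
block. So, for $i<j<l$, the three corresponding blocks and the vertical
hyperplanes form an arrangement as in \S\ref{sect:arr}, with extra points in
$\Xi$. Its parameters are
\[
p_i,\quad \varepsilon_{ij}p_j,\quad \varepsilon_{ij}\varepsilon_{jl}p_l,
\quad \varepsilon_{ij}\varepsilon_{jl}\varepsilon_{il}\,p_i .
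\]
Forgetting the other blocks gives an epimorphism onto the group of this
arrangement, whose kernel is a product of finitely generated free groups.
By (F2) and \S\ref{sect:kernels}, the pullback of $\nu$ has kernel of type
$\FF_3$ if and only if
$\varepsilon_{ij}\varepsilon_{jl}\varepsilon_{il}=-1$. Thus $\Sigma^3$
determines all these triple products, and they can be chosen in
$2^{\binom{m-1}{2}}$ ways.
\end{proof}

\begin{remark}
\label{rem:relabel}
No other isomorphism between the lattices of $\A^+$ and $\A^-$ preserves
$\Sigma^n$ either. The vertical hyperplanes and the hyperplane at infinity
form the only rank $2$ flat of multiplicity greater than $3$. The flats of
multiplicity $3$ are those listed in \eqref{eq:table}. It follows that a
lattice automorphism permutes the blocks and the hyperplanes $x=\alpha_i^2$
by a symmetry of the $n$-cycle. So it carries $\nu$ to $\pm\nu_j$, where
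$\nu_j$ is defined as in \eqref{eq:f}, with the $j$-th block playing the
role of the first. After a cyclic renumbering and sign changes of the $y_i$,
Proposition \ref{prop:minus} applies to each $\nu_j$.
\end{remark}

\end{document}
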